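\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\renewcommand{\baselinestretch}{1.15}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A short proof of the second gap in the excess degree of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excess degree of a $d$-polytope with $f_0$ vertices and $f_1$ edges is $2f_1-df_0$. Pineda-Villavicencio, Wang and Yost proved that it never lies in the range $[d+3,2d-7]$. We give a short proof of their theorem, using only elementary properties of face figures and Balinski's theorem. The idea is to consider the maximal faces whose face figures are not simplices. The same argument excludes the range $[1,d-3]$, and describes the nonsimple vertices of every $d$-polytope with excess degree at most $2d-6$.
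\end{abstract}

\maketitle

\section{Introduction: gaps in the excess degree}

Let $P$ be a convex polytope of dimension $d$, with $f_0(P)$ vertices and $f_1(P)$ edges. Each vertex $u$ lies in at least $d$ edges, and the surplus $\xi_P(u)=\deg_P u-d$ is its \emph{excess degree}. The vertex is \emph{simple} if $\xi_P(u)=0$, and $P$ is simple if all its vertices are. Summing over the vertices gives the excess degree of the polytope,
\[
\xi(P)=\sum_u\xi_P(u)=2f_1(P)-df_0(P).
\]
Every value that $\xi$ omits therefore rules out infinitely many pairs $(f_0,f_1)$. Our main purpose is to give a simpler proof of assertion (ii) below. We prove (i) on the way, and (iii) and (iv) follow with little further work.

\begin{enumerate}[(i)]
\item \textbf{The Excess theorem} \cite[Theorem 3.3]{PUY18}: no $d$-polytope has excess degree in $[1,d-3]$ (Theorem~\ref{thm:excess}).
\item \textbf{The second gap} \cite[Theorem 4.6]{PWY}: no $d$-polytope has excess degree in $[d+3,2d-7]$ (Theorem~\ref{thm:gap}).
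\item The only possible values of $\xi$ in $[1,2d-7]$ are $d-2$, $d$ and $d+2$ \cite{PUY18,PWY} (Theorem~\ref{thm:values}).
\item For $d\ge9$, the structural descriptions in \cite{PUY18,PWY} of the set of nonsimple vertices hold for each of these three values, and for $2d-6$ (Theorems~\ref{thm:values} and~\ref{thm:sum}).
\end{enumerate}

The only earlier proof of (ii) that we know is the original one, by Pineda-Villavicencio, Wang and Yost \cite{PWY}. It is organised around the intersections of pairs of facets. These need not detect nonsimple vertices, so polytopes in which any two intersecting facets share a ridge require a separate theory \cite[\S3]{PWY}. The remaining polytopes are handled by a case analysis of the facets containing an edge \cite[\S4]{PWY}. The proof also draws on the lower bound theorem for polytopes with at most $2d$ vertices \cite{PUY19}, a catalogue of simple polytopes with few vertices, and the $g$-theorem.

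We need none of these. In place of intersections of facets, we use the maximal faces whose face figures are not simplices. Every nonsimple vertex lies in such a face, and maximality makes the face figure simple. A single edge count in a vertex figure then replaces the case analysis. Some smaller steps are adapted from \cite{PUY18,PWY}; they are credited where they occur, and proved in full.

Two elementary lemmas are established in \S2, and the Excess theorem in \S3. The proof of (ii) is completed in \S4. The consequences (iii) and (iv) are collected in \S5.

\section{Face figures and simple polytopes}

We begin with the textbook facts that we assume; see \cite[Lectures 2 and 3]{Zie95}. Proper faces are understood to be nonempty, and a \emph{ridge} of a $d$-polytope is a $(d-2)$-face.

\begin{itemize}
\item For a proper face $G$ of a $d$-polytope $P$, the \emph{face figure} $P/G$ is a polytope of dimension $d-1-\dim G$, whose face lattice is the lattice of faces $F$ of $P$ containing $G$. The face corresponding to $F$ is $F/G$, and its own face figure in $P/G$ is $P/F$. In particular, the vertices of the \emph{vertex figure} $P/u$ correspond to the edges at $u$, and $u$ is simple exactly when $P/u$ is a simplex.
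\item The faces of a simple polytope are simple, and any $k$ edges at one of its vertices lie in a $k$-face.
\item \textbf{Balinski's theorem} \cite{Bal61}, \cite[Theorem 3.14]{Zie95}: the graph of an $m$-polytope is $m$-connected. Consequently, at least $m$ edges leave any nonempty proper subset of the vertices.
\end{itemize}

The first lemma compares degrees in a polytope, its faces and its face figures. Part (ii) is a quantitative form of an observation used in \cite[\S2]{PWY}.

\begin{lemma}\label{lem:degree}
Let $u$ be a vertex of a $d$-polytope $P$, where $d\ge3$.
\begin{enumerate}[(i)]
\item If $G$ is a proper face containing $u$, then $\deg_Pu\ge\deg_Gu+f_0(P/G)$.
\item If the vertex $x$ of $P/u$ corresponds to the edge $[u,w]$, then $\xi_{P/u}(x)\le\xi_P(w)$. Hence $\xi(P/u)\le\xi(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vertices of $P/G$ correspond to the faces of $P$ that have $G$ as a facet. Each of these faces has an edge at $u$ which is not in $G$, and any two of them intersect in $G$.

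(ii) The degree of $x$ is $f_0(P/[u,w])$. By (i), applied to $w$ and the face $[u,w]$, this is at most $\deg_Pw-1$.
\end{proof}

The second lemma is not new. Part (i) is a variant of \cite[Lemma 4.4(i)]{PWY}, and part (ii) is contained in \cite[Lemma 10]{PY16} and \cite[Lemma 2.19]{PUY18}. We give a direct proof, deducing (ii) from (i).

\begin{lemma}\label{lem:simple}
Let $Q$ be a simple $m$-polytope.
\begin{enumerate}[(i)]
\item If $x,y,z$ are distinct neighbours of a vertex $v$, and $y$ is adjacent to both $x$ and $z$, then $x$ is adjacent to $z$.
\item If $Q$ is not a simplex, then $f_0(Q)\ge2m$. If in addition $f_0(Q)<3m-3$, then $f_0(Q)=2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The edges from $v$ to $x,y,z$ lie in a simple 3-face. In this face, $v$ and $y$ have no neighbours outside $\{v,x,y,z\}$. Deleting $x$ and $z$ cannot disconnect its graph, so it has no other vertices, and is a tetrahedron.

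(ii) By (i), the $m$ neighbours of any vertex $v$ split into cliques with no edges between them. There are at least two cliques; otherwise $v$ and its neighbours would form the whole graph, and $Q$ would be a simplex.

Two neighbours in different cliques lie with $v$ in a 2-face which is not a triangle. This face contains a vertex that is neither $v$ nor adjacent to $v$. Different pairs give different vertices, because two 2-faces containing $v$ intersect in $v$ or in an edge at $v$. So if some union of the cliques has exactly $a$ elements, then
\[
f_0(Q)\ge 1+m+a(m-a).
\]
Taking a single clique gives $f_0(Q)\ge2m$.

Now suppose that $f_0(Q)<3m-3$, so that $m\ge4$. The inequality excludes $2\le a\le m-2$, so the cliques have sizes $1$ and $m-1$. Thus every vertex of $Q$ lies in exactly one complete subgraph with $m$ vertices. It follows that $m$ divides $f_0(Q)$, whence $f_0(Q)=2m$.
\end{proof}

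\section{A short proof of the Excess theorem}

Call a proper face $S$ of $P$ \emph{singular} if $P/S$ is not a simplex. The singular vertices are just the nonsimple ones, so every nonsimple vertex lies in a singular face that is maximal under inclusion. Polytopes of dimension at most one are simplices, so singular faces have dimension at most $d-3$.

The bound in the next lemma was obtained for the intersection of two facets in \cite[Lemma 2.6]{PUY18}. The gain here is that it applies in every nonsimple polytope.

\begin{lemma}\label{lem:maximal}
Let $S$ be a maximal singular face of a $d$-polytope $P$, and let $j=\dim S$. Then $P/S$ is simple, and every vertex $u$ of $S$ satisfies
\[
\xi_P(u)\ge j+f_0(P/S)-d\ge d-2-j.
\]
The excess degrees of the vertices of $S$ therefore sum to at least $(j+1)(d-2-j)\ge d-2$.
\end{lemma}

\begin{proof}
The vertex figures of $P/S$ are the polytopes $P/G$, where $G$ has $S$ as a facet. By maximality they are simplices. So $P/S$ is simple but not a simplex, and Lemma~\ref{lem:simple}(ii) gives $f_0(P/S)\ge2(d-1-j)$. Now apply Lemma~\ref{lem:degree}(i). Finally, $S$ has at least $j+1$ vertices, and $(j+1)(d-2-j)=d-2+j(d-3-j)$ with $0\le j\le d-3$.
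\end{proof}

Applying this to any maximal singular face, we obtain the Excess theorem.

\begin{theorem}\label{thm:excess}
If a $d$-polytope $P$ is not simple, then $\xi(P)\ge d-2$. \qed
\end{theorem}

\section{Structure of polytopes with excess degree at most $2d-6$}

The only singular faces that need closer study are those of dimension $d-3$, which are automatically maximal. Their face figures are polygons with at least four sides. Part (ii) of the next lemma is proved as at the start of \cite[Lemma 4.3]{PWY}; the count in part (iii) replaces the rest of that argument.

\begin{lemma}\label{lem:subridge}
Let $S$ be a singular $(d-3)$-face of a $d$-polytope $P$ with $\xi(P)\le2d-6$.
\begin{enumerate}[(i)]
\item $P/S$ is a quadrilateral. Thus $S$ lies in four ridges $R_1,\dots,R_4$ and four facets $F_1,\dots,F_4$, where $F_i\supset R_i\cup R_{i+1}$ and indices are taken modulo $4$.
\item Each $F_i$ is simple, and hence so are $S$ and each $R_i$.
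\item Every vertex $u$ of $S$ has degree $d+1$, with $d-3$ edges in $S$ and one further edge in each $R_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $S$ has at least $d-2$ vertices, and that $d\ge4$ by Theorem~\ref{thm:excess}.

(i) If $P/S$ had five or more vertices, Lemma~\ref{lem:maximal} would give each vertex of $S$ excess degree at least 2. Then $\xi(P)\ge2d-4$.

(ii) Every vertex of $F_i$ has an edge outside $F_i$. Every vertex of $S$ has two, since $R_{i+2}$ and $R_{i+3}$ meet $F_i$, and each other, only in $S$. Hence $\xi(F_i)\le\xi(P)-(d-2)\le d-4$. By Theorem~\ref{thm:excess} in dimension $d-1$, the facet $F_i$ is simple.

(iii) By (ii), $u$ has $d-3$ edges in $S$ and exactly one further edge in each $R_i$. Let $Y$ and $x_1,\dots,x_4$ be the corresponding vertices of the $(d-1)$-polytope $P/u$, and put $X=Y\cup\{x_1,\dots,x_4\}$. We must show that $P/u$ has no other vertices.

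Each $F_i/u$ is a simplex, with vertex set $Y\cup\{x_i,x_{i+1}\}$. So each of the $d-3$ members of $Y$ has $d$ neighbours in $X$, and each $x_i$ has at least $d-1$ neighbours in $X$. If $P/u$ had a vertex outside $X$, then at least $d-1$ edges would leave $X$, by Balinski's theorem. Summing the excess degrees over $X$ and using Lemma~\ref{lem:degree}(ii), we would obtain
\[
\xi(P)\ge\xi(P/u)\ge(d-3)+(d-1)=2d-4,
\]
contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $P$ be a nonsimple $d$-polytope with $\xi(P)\le2d-6$. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item There is just one nonsimple vertex, and $\xi(P)$ is $d-2$ or $2d-6$.
\item $\xi(P)=2d-6$, and the nonsimple vertices have equal degrees and are the vertices of a face.
\item Every maximal singular face is a $(d-3)$-simplex, and the nonsimple vertices have excess degree $1$ and are pairwise adjacent.
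\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that some maximal singular face is a vertex $v$. Then $P/v$ is simple and not a simplex, so by Lemma~\ref{lem:simple}(ii) it has either $2d-2$ or at least $3d-6$ vertices. Thus $\xi_P(v)$ is $d-2$ or $2d-6$. Any other maximal singular face would avoid $v$, and by Lemma~\ref{lem:maximal} would add at least $d-2$ to the excess degree. That is too much, so (i) holds.

Suppose next that some maximal singular face $S$ has dimension $j\in[1,d-4]$. By Lemma~\ref{lem:maximal},
\[
2d-6\ge\xi(P)\ge(j+1)(d-2-j)=2d-6+(j-1)(d-4-j)\ge2d-6.
\]
Equality throughout means that each vertex of $S$ has excess degree $d-2-j$ and that all other vertices are simple. So (ii) holds.

We may now assume that all maximal singular faces have dimension $d-3$. By Lemma~\ref{lem:subridge} they are simple, and every nonsimple vertex of $P$ has excess degree 1. If one of these faces is not a simplex, it has at least $2d-6$ vertices by Lemma~\ref{lem:simple}(ii). These account for the whole excess degree, and (ii) holds again.

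Otherwise, each maximal singular face is a simplex with $d-2$ vertices. There are at most $2d-6$ nonsimple vertices, so any two of these simplices share at least two vertices. Let $x$ and $y$ be distinct nonsimple vertices, lying in such simplices $S$ and $T$ respectively, and let $u$ and $v$ be distinct vertices of $S\cap T$. If $x\in T$ or $y\in S$, then $x$ and $y$ are adjacent. If not, then $x,v,y$ are distinct neighbours of $u$, and $v$ is adjacent to $x$ and $y$. By Lemma~\ref{lem:subridge}, the edge $[u,y]$ lies in a simple facet containing $S$. Lemma~\ref{lem:simple}(i), applied in this facet, shows that $x$ and $y$ are adjacent. So (iii) holds.
\end{proof}

The main theorem is now immediate.

\begin{theorem}\label{thm:gap}
If $P$ is a $d$-polytope, then $\xi(P)\notin[d+3,2d-7]$.
\end{theorem}

\begin{proof}
Suppose that $0<\xi(P)\le2d-7$, and apply Theorem~\ref{thm:structure}. In case (i), $\xi(P)=d-2$. Case (ii) does not arise. In case (iii), $\xi(P)$ is the number of nonsimple vertices. They are pairwise adjacent and have degree $d+1$, so there are at most $d+2$ of them.
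\end{proof}

\begin{rmk}
As is known \cite{PUY18,PWY}, the range cannot be extended at either end. For $d\ge4$, the cyclic $d$-polytope with $d+2$ vertices has excess degree $d+2$, and the $(d-3)$-fold pyramid over a triangular prism has excess degree $2d-6$.
\end{rmk}

\section{Polytopes with excess degree between $d-2$ and $d+2$, or equal to $2d-6$}

Nothing in this section is needed for Theorem~\ref{thm:gap}. We show that one more observation recovers several other results of \cite{PUY18,PWY}. We keep the notation of Lemma~\ref{lem:subridge} and its proof.

\begin{lemma}\label{lem:pairs}
In case (iii) of Theorem~\ref{thm:structure}, fix a singular $(d-3)$-face $S$. Every nonsimple vertex outside $S$ lies in exactly one $R_i$, and each $R_i$ contains at most one such vertex. If $R_i$ contains one, then so does $R_{i+2}$. Hence $\xi(P)\in\{d-2,d,d+2\}$.
\end{lemma}

\begin{proof}
A nonsimple vertex outside $S$ is adjacent to every vertex of $S$, so the first assertion follows from Lemma~\ref{lem:subridge}(iii).

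Suppose that $y\in R_1\setminus S$ is nonsimple. Choose a singular $(d-3)$-simplex $T$ containing $y$, and a vertex $u$ of $S\cap T$. The edge $[u,y]$ is a face of $T$, and so is singular, because face figures of simplices are simplices. In other words, $x_1$ is a nonsimple vertex of $P/u$. As $P/u$ has only $d+1$ vertices, $x_1$ is adjacent to all the others, including $x_3$. Then $x_3$ also has degree $d$ in $P/u$. By Lemma~\ref{lem:degree}(ii), the neighbour of $u$ in $R_3\setminus S$ is nonsimple. The other indices are symmetric, so there are 0, 2 or 4 nonsimple vertices outside $S$.
\end{proof}

\begin{theorem}\label{thm:values}
Let $P$ be a $d$-polytope, where $d\ge3$.
\begin{enumerate}[(i)]
\item If $0<\xi(P)\le2d-7$, then $\xi(P)\in\{d-2,d,d+2\}$.
\item If $\xi(P)=d-1$, then $d\in\{3,5\}$. If $\xi(P)=d+1$, then $d\in\{3,5,7\}$.
\item If $\xi(P)=d-2$ and $d\ge5$, then either there is just one nonsimple vertex, or the nonsimple vertices are those of a simplex $(d-3)$-face.
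\item If $\xi(P)=d+2$ and $d\ge9$, then the graph of $P$ is the complete graph on $d+2$ vertices.
\item If $\xi(P)=2d-6$, where $d\in\{5,7\}$ or $d\ge9$, then the nonsimple vertices have equal degrees and are the vertices of a face.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (iii) follow directly from Theorem~\ref{thm:structure} and Lemma~\ref{lem:pairs}. Part (ii) follows from (i), since $\xi(P)$ is even whenever $d$ is even. In (iv), there are $d+2$ pairwise adjacent vertices of degree $d+1$, and the graph is connected. In (v), we have $2d-6\notin\{d-2,d,d+2\}$, so Lemma~\ref{lem:pairs} excludes case (iii) of Theorem~\ref{thm:structure}.
\end{proof}

Part (v) was proved for $d\ge9$ in \cite[Theorem 7.1]{PWY}, which also identifies the face figures, and for $d=5$ in \cite[Theorem 4.18]{PUY18}. The case $d=7$ was left unsettled in \cite[\S7]{PWY}.

We finish with the decomposition in \cite[Theorem 6.2]{PWY}, whose original proof uses the Jordan--Brouwer theorem.

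\begin{theorem}\label{thm:sum}
Let $P$ be a $d$-polytope with $\xi(P)=d$, where $d\ge7$. Then the nonsimple vertices are pairwise adjacent and span a hyperplane, which cuts $P$ into two simple polytopes. The common facet of these two polytopes is the simplex spanned by the nonsimple vertices.
\end{theorem}

\begin{proof}
We are in case (iii) of Theorem~\ref{thm:structure}. Let $N$ be the set of the $d$ nonsimple vertices, and let $H$ be its affine hull. Take any $u\in N$, and a singular $(d-3)$-simplex $S$ containing $u$. By Lemma~\ref{lem:pairs}, we may assume that $N$ consists of the vertices of $S$ and one further vertex in each of $R_1$ and $R_3$. These two ridges correspond to opposite vertices of the quadrilateral $P/S$. So $H$ is a hyperplane, which strictly separates $R_2\setminus S$ from $R_4\setminus S$.

Realise $P/u$ as a section of $P$ close to $u$. Then $x_2$ and $x_4$ lie on opposite sides of $H$, and the other $d-1$ vertices of $P/u$ lie in $H$. Moreover $x_2$ is not adjacent to $x_4$, as otherwise Lemma~\ref{lem:degree}(ii) would give a nonsimple vertex in $R_2\setminus S$. Thus no edge of $P/u$ crosses $H$, and the neighbours of $u$ in the polytope $H\cap P$ are exactly the other members of $N$. This holds for every $u\in N$, and the graph of $H\cap P$ is connected, so $H\cap P=\conv N$.

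Consequently $H$ crosses no edge of $P$, and contains no vertex of $P$ outside $N$. In each of the two pieces, the vertices outside $N$ keep their degree $d$, while each member of $N$ loses exactly one of its $d+1$ edges. So both pieces are simple.
\end{proof}

\end{document}
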